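\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\1{{\bf 1}}
\def\Aut{\operatorname{Aut}}
\def\bs{\backslash}
\def\CE{{\cal E}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\N{{\mathbb N}}
\def\OE{\mathrm{OE}}
\def\Re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\val{\operatorname{val}}
\def\Z{{\mathbb Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\sp}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Tree-lattice zeta functions and geometric finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
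\maketitle

{\bf Abstract:}
The zeta function of a cuspidal tree lattice is known to be rational.
It is shown that a lattice on a uniform tree is cuspidal if and only if its zeta function converges on the natural disc to a rational function with a simple leading pole, and if and only if the prime geodesic theorem holds.
Cuspidality already follows from an upper bound of twice the expected number of closed geodesics, up to a power-saving error.
This is sharp: on a regular tree, every count which exceeds all such bounds and satisfies a parity condition is realized by a lattice.
In particular, the leading pole can have any order except two.

\tableofcontents

\section*{Introduction}

Ihara \cite{Ihara} attached a zeta function to a cocompact discrete subgroup of a $p$-adic group of rank one, and Bass \cite{Bass} proved rationality for all cocompact tree lattices.
For a lattice $\Ga$ on a tree $Y$ this function is the Euler product
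$$
Z(u)=\prod_c\left(1-w(c)u^{l(c)}\right)^{-1}=\exp\left(\sum_{m=1}^\infty \frac{N_m}m u^m\right)
$$
over the prime cycles of $X=\Ga\bs Y$, where $w(c)$ counts the lifts of $c$ without backtracking.
Deitmar and Kang \cite{DK} showed that $Z(u)$ is still rational if $\Ga$ is \emph{cuspidal}, i.e., if $X$ consists of a finite graph and finitely many cusps.
On the $(q+1)$-regular tree they deduced the Prime Geodesic Theorem
$$
N_m=\Delta\1_{\Delta\Z}(m)q^m+O\left((q-\eps)^m\right).
$$

Lattices of Lie type are cuspidal \cite{Lub}, but there are many other tree lattices, see \cite{BassLub,BPP}.
In \cite{Clair} and \cite{Deitmar} these are given different zeta functions, by means of a von Neumann trace and of summable weights respectively.
In \cite{HK}, the function $Z(u)$ of a cuspidal lattice is compared with a Selberg zeta function and it is shown that $\eps$ can be arbitrarily small.
In \cite{APW}, resonances of geometrically finite quotients are studied.
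In \cite{Kwon}, Kwon treats a lattice with infinitely many cusps. There $N_4=\infty$, and $Z(u)$ is replaced by local and renormalized products.
For geometrically infinite manifolds, one similarly counts the periodic orbits which meet a given compact set \cite{ST}.
These papers leave open for which tree lattices the theorems of Deitmar and Kang hold.

The present paper answers this question.
Let $Y$ be any uniform tree without leaves, of growth rate $\la>1$, and let $\Ga$ be any lattice on $Y$.
We show that $\Ga$ is cuspidal \emph{if and only if} $Z(u)$ converges for $|u|<1/\la$ to a rational function with a simple pole at $1/\la$, and \emph{if and only if} the Prime Geodesic Theorem holds with $\la$ in place of $q$.
Much less is sufficient. On a regular tree, for instance, the one-sided estimate
$$
N_m\le 2q^m+O\left((q-\eps)^m\right)\qquad\text{for some }\eps>0
$$
implies that $\Ga$ is cuspidal, and hence that $Z(u)$ is rational.

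Beyond this bound there is no rigidity.
If $a_m\ge0$ are even integers such that, for every small $\eps>0$,
$$
ma_m\ge 2q^m+(q-\eps)^m\qquad\text{for all large }m,
$$
then $\prod_m(1-u^m)^{-a_m}$ is the zeta function of a lattice on the $(q+1)$-regular tree.
So $Z(u)$ can have a natural boundary, and it can be rational although $\Ga$ is not cuspidal.
For a rational zeta function which converges for $|u|<1/q$, the possible orders of the pole at $1/q$ are exactly
$$
1,\ 3,\ 4,\ 5,\ \dots,
$$
and order one characterizes the cuspidal lattices.

The geometric idea is to regard the order of a stabilizer as a height, which turns $X$ into a landscape where cusps are ascending rays.
A geodesic can be reflected at any ascending edge, so two nearby ascents enclose a short closed geodesic.
If the zeta function exists, ascents are therefore sparse at great height.
By counting the edges that cross a given level, we find that a non-cuspidal landscape contains large plateaus with very few exits.
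Such a plateau traps geodesics for so long that it contributes a second main term $\la^m$ in a long range of lengths $m$.
The lower plateaus add a slowly decaying third term, which rules out a double pole.
In the other direction, we use random regular graphs as plateaus and join them by long rays.

\section{Tree lattices and cusps}

Graphs are understood as in \cite{Serre}, so loops and multiple edges are allowed.
We write $\OE(X)$ for the set of oriented edges of a graph $X$, and $o(e)$, $t(e)$, $e^{-1}$ for the origin, terminus and reverse of $e$.
A path $(e_1,\dots,e_n)$ is \emph{reduced} if $e_{j+1}\ne e_j^{-1}$ for all $j$.
A \emph{circuit} is a finite connected $2$-regular subgraph.

Let $Y$ be a locally finite tree which is \emph{uniform}, i.e., $G=\Aut(Y)$ has finitely many orbits on it.
Throughout, all valencies are at least two and $Y$ is not a line.
The first condition is harmless, as passing to the union of all lines in $Y$ does not change the zeta function.
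Let $D$ be the maximal valency.
By uniformity there is $L\in\N$ such that among any $L$ consecutive vertices of a reduced path, one has valency $\ge3$.

Let $\Ga$ act on $Y$ without inversions and with finite stabilizers, and put $X=\Ga\bs Y$.
The \emph{height} $h(x)$ or $h(e)$ of a vertex or edge of $X$ is the order of the stabilizer of a lift.
We assume that $\Ga$ is a \emph{tree lattice}, which means that the volume
$$
V=\sum_{e\in\OE(X)}\frac1{h(e)}
$$
is finite.
Put $w(e)=h(o(e))/h(e)$.
Then $\sum_{o(e)=x}w(e)$ is the valency $\val(x)$ of a lift of $x$.
The number of terms in this sum is called the \emph{degree} of $x$.
If $t(e)=o(e')$, set
$$
w(e,e')=\begin{cases}w(e')&e'\ne e^{-1},\\ w(e')-1&e'=e^{-1},\end{cases}
$$
and otherwise set $w(e,e')=0$.
This is the number of lifts of $e'$ which continue a given lift of $e$ without backtracking.
We have $\sum_{e'}w(e,e')=\val(t(e))-1$ and
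\begin{equation}\label{sym}
\frac{w(e,e')}{h(e)}=\frac{w(e'^{-1},e^{-1})}{h(e')}.
\end{equation}
Let $T$ be the matrix with entries $w(e,e')$, and draw an arrow $e\to e'$ if $w(e,e')>0$.

The \emph{weight} of a path is the product of the $w(e_j,e_{j+1})$.
For a cycle $c$, i.e., a closed path up to shifts, the weight $w(c)$ is formed with $j$ running modulo the length $l(c)$.
Paths and cycles of positive weight are called \emph{geodesics} and \emph{closed geodesics}.
Every circuit gives a closed geodesic. Further,
\begin{equation}\label{mirror}
\parbox{0.82\textwidth}{if $(e_1,\dots,e_n)$ is reduced, $w(e_1)\ge2$ and $w(e_n^{-1})\ge2$, then $(e_1,\dots,e_n,e_n^{-1},\dots,e_1^{-1})$ is a closed geodesic.}
\end{equation}

\begin{lemma}\label{irred}
\begin{enumerate}[\rm (a)]
\item Every $e\in\OE(X)$ is joined to $e^{-1}$ by a chain of at most $2L+1$ arrows, if their directions are ignored.
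\item The matrix $T$ is irreducible.
\item There are $\la>1$ and a $G$-invariant function $\phi>0$ on $\OE(Y)$ which, as a function on $\OE(X)$, satisfies $T\phi=\la\phi$.
The number of reduced paths of length $n$ in $Y$ with a given first edge lies between two positive constants times $\la^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend a lift of $e$ to a reduced path $(e_1,\dots,e_k)$ in $Y$ with $k\le L$ which ends at a vertex of valency $\ge3$.
Let $a,b,e_k^{-1}$ be distinct edges starting there, and project the chain
$$
e_1\to\dots\to e_k\to a\leftarrow b^{-1}\to e_k^{-1}\to\dots\to e_1^{-1}.
$$

(b) By (a), the arrows form a connected graph.
By \eqref{sym}, the stochastic matrix $w(e,e')/(\val(t(e))-1)$ has the finite positive invariant measure $1/h$.
So all states are recurrent, and each arrow lies on a directed cycle.

(c) By (b), the analogous finite matrix on $G\bs\OE(Y)$ is irreducible.
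The Perron-Frobenius Theorem yields $\la$ and $\phi$.
The sum of $\phi(e_n)$ over the reduced paths $(e_1,\dots,e_n)$ with given $e_1$ is $\la^{n-1}\phi(e_1)$, which gives the estimate.
The number of paths at least doubles every $L$ steps, so $\la>1$.
\end{proof}

We call $\la$ the \emph{growth rate} of $Y$. For the $(q+1)$-regular tree it is $q$. Put
$$
P(e,e')=\frac{w(e,e')\phi(e')}{\la\phi(e)},\qquad \pi(e)=\frac{\phi(e)\phi(e^{-1})}{h(e)}.
$$
The matrix $P$ is stochastic and irreducible, and \eqref{sym} becomes
\begin{equation}\label{symP}
\pi(e)P(e,e')=\pi(e')P(e'^{-1},e^{-1}).
\end{equation}
In particular, $\pi$ is a finite invariant measure for $P$.

\begin{definition}
A \emph{cusp} is a ray $(e_1,e_2,\dots)$ in $X$ with distinct vertices such that $w(e_j)=1$ and $t(e_j)$ has degree two for all $j$.
Its \emph{base} is $o(e_1)$.
The lattice is \emph{cuspidal} if $X$ is the union of a finite graph and finitely many cusps, possibly none.
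\end{definition}

These are the geometrically finite lattices of \cite{Paulin}.
In \cite{DK} the valencies along a cusp are also required to be periodic. We shall see in Section \ref{seccusp} that this is automatic.

For $j\ge2$, the only arrow ending in $e_j$ comes from $e_{j-1}$, and the only arrow starting in $e_j^{-1}$ leads to $e_{j-1}^{-1}$.
Hence
\begin{equation}\label{deep}
\text{a closed geodesic through $e_j$ or $e_j^{-1}$ has length at least $j$.}
\end{equation}

\section{The zeta function}

\begin{definition}
Let $N_m=\Tr T^m=\sum_eT^m(e,e)\in\N_0\cup\{\infty\}$.
If all $N_m$ are finite, the \emph{Bass-Ihara zeta function} of $\Ga$ is the formal power series
$$
Z(u)=\prod_{c\text{ prime}}\left(1-w(c)u^{l(c)}\right)^{-1}=\exp\left(\sum_{m=1}^\infty\frac{N_m}mu^m\right).
$$
We say that $Z$ \emph{converges} at $u$ if $\sum_mN_m|u|^m/m<\infty$.
\end{definition}

Note that $N_m=\la^m\Tr P^m$.
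As $N_{km}\ge N_m$, an asymptotic upper bound for $N_m$ implies that all $N_m$ are finite.

\begin{theorem}\label{main}
For any tree lattice $\Ga$ on $Y$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\Ga$ is cuspidal.
\item $Z(u)$ converges for $|u|<1/\la$ to a rational function with a simple pole at $1/\la$.
\item $Z(u)$ converges for $|u|<1/\la$, and $(1-\la u)^2Z(u)$ extends holomorphically to a neighborhood of $1/\la$.
\item $Z(u)$ converges for $|u|<1/\la$, and $Z(u)=O((1-\la u)^{-\sigma})$ as $u\nearrow1/\la$, for some $\sigma<2$.
\item There are $\Delta\in\N$ and $0<\eps<\la$ with
$$
N_m=\Delta\1_{\Delta\Z}(m)\la^m+O\left((\la-\eps)^m\right).
$$
\item There are $\Delta\in\N$ and $0<\eps<\la$ with
$$
N_m\le2\Delta\1_{\Delta\Z}(m)\la^m+O\left((\la-\eps)^m\right).
$$
\item All $N_m$ are finite and the graph $X$ has finite first Betti number.
\end{enumerate}
\end{theorem}

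For the second theorem, replace each arrow $e\to e'$ by $w(e,e')$ parallel arrows.
The prime cycles of the resulting directed graph will be called \emph{primes}.
If $p_m=p_m(X)$ is the number of primes of length $m$, then
$$
N_m=\sum_{k\mid m}kp_k,\qquad Z(u)=\prod_{m=1}^\infty(1-u^m)^{-p_m}.
$$

\begin{theorem}\label{real}
Let $q\ge2$. Let $a_m\ge0$ be integers such that $a_m$ is even whenever $q$ or $m$ is odd.
Suppose that for every $0<\eps<1$ one has
$$
ma_m\ge2q^m+(q-\eps)^m\qquad\text{for all large }m.
$$
Then there is a non-cuspidal lattice on the $(q+1)$-regular tree with all $p_m$ finite and $p_m=a_m$ for all large $m$.
If all $a_m$ are even, one can achieve $p_m=a_m$ for all $m$.
\end{theorem}

\begin{corollary}\label{cor}
For each $q\ge2$, each of the following occurs for a non-cuspidal lattice on the $(q+1)$-regular tree.
\begin{enumerate}[\rm (i)]
\item $Z(u)$ is $(1-qu)^{-k}$ times finitely many factors $(1-u^m)^{\pm1}$, where $k\ge3$ is any given integer.
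\item $N_m\sim2q^m$, and $(1-qu)^2Z(u)$ extends continuously to $|u|\le1/q$.
\item $Z(u)$ has the circle $|u|=1/q$ as natural boundary.
\item All $N_m$ are finite, but $Z(u)$ converges only at $u=0$.
\end{enumerate}
\end{corollary}

Thus in Theorem \ref{main} one cannot raise the exponent in (c), allow $\sigma=2$ in (d), or weaken the error term in (f) to $o(\la^m)$.
Theorem \ref{main} is proved in Sections \ref{seccusp}--\ref{secconv}, and the other two assertions in Sections \ref{secglue}--\ref{secreal}.

\section{The cuspidal case}\label{seccusp}

We show that (a) implies (b), (e) and (g).
Rationality is due to \cite{DK}, and so is (e) for regular trees.
We give a short proof for all uniform trees. It uses a first-return determinant, a standard device which also appears in \cite{Kwon}.

Let $\Ga$ be cuspidal. Then (g) follows from \eqref{deep}.
Consider a cusp $(e_j)$, put $q_j=w(e_j^{-1})=\val(t(e_j))-1$, and let $s_j$ be the $G$-orbit of the lifts of $e_j^{-1}$.
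All continuations of a lift of $e_{j+1}^{-1}$ without backtracking are lifts of $e_j^{-1}$.
So $s_j=\Phi(s_{j+1})$ for a self-map $\Phi$ of the finite set $G\bs\OE(Y)$.
Each $s_j$ lies in the image of all iterates of $\Phi$, hence on a cycle of $\Phi$.
Therefore $(s_j)$ and $(q_j)$ are periodic.

We take the cusps to be disjoint apart from their bases.
Let $F$ be the finite set of all edges except the edges $e_j^{\pm1}$, $j\ge2$, of the cusps.
For $e,e'\in F$, let $R(u)_{e,e'}$ be the sum of $u^n$ times the weight over all geodesics $(e,f_1,\dots,f_{n-1},e')$ with $n\ge1$ and all $f_i\notin F$.
This entry is $uw(e,e')$, except that for each cusp
$$
R(u)_{e_1,e_1^{-1}}=\sum_{j=1}^\infty q_1\cdots q_{j-1}(q_j-1)u^{2j-1},
$$
which is rational by periodicity.
Cut off all cusps after $N$ edges.
The block of the truncated matrix $T$ outside $F$ is nilpotent, so by taking a Schur complement we get $\det(1-uT)=\det(1-R(u))$ for the truncated matrices.
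For $N\to\infty$ both sides converge coefficientwise.
So $Z(u)^{-1}=\det(1-R(u))$ is rational.

Let $\Delta$ be the period of $P$.
By the limit theorem for positive recurrent Markov chains \cite[Chapter XV]{Feller},
$$
P^m(e,e)-\Delta\1_{\Delta\Z}(m)\frac{\pi(e)}{\pi(\OE(X))}\longrightarrow0
$$
for every $e$.
A return to the cusp edge $e_j$ ends with $e_1,\dots,e_j$. With \eqref{symP} we get, for all $m\ge1$,
$$
P^m(e_j^{-1},e_j^{-1})=P^m(e_j,e_j)\le\prod_{i<j}P(e_i,e_{i+1})=\la^{1-j}\frac{\phi(e_j)}{\phi(e_1)}.
$$
By dominated convergence, $N_m\la^{-m}-\Delta\1_{\Delta\Z}(m)$ tends to zero.
This sequence has a rational generating function, so it decays exponentially, which is (e).
Consequently $(1-(\la u)^\Delta)Z(u)$ is holomorphic and zero-free on a disc of radius $>1/\la$, and (b) follows.

\section{Eigenvalues near one}

In this and the next two sections, $C$ denotes positive constants which depend only on $Y$ and $\Ga$.

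On $\ell^2(\OE(X),\pi)$ consider the operators $Pv(e)=\sum_{e'}P(e,e')v(e')$ and $Jv(e)=v(e^{-1})$.
By \eqref{symP}, both $J$ and $JP$ are self-adjoint.
This symmetry is familiar for finite graphs \cite{BLM}, where it has been used to count real eigenvalues by the law of inertia \cite{MT}.
We need estimates near the eigenvalue $1$ which do not depend on the size of the graph. Put
$$
\CE(v)=\Re\sp{(1-P)v,v}=\frac12\sum_{e,e'}\pi(e)P(e,e')|v(e)-v(e')|^2.
$$
Jensen's inequality gives $\norm{(1-P)v}^2\le2\CE(v)$.

\begin{lemma}\label{flip}
There is $0<c\le\frac12$ such that $\CE(v)\ge c\norm{v-Jv}^2$ for all $v$.
\end{lemma}

\begin{proof}
The number $|v(e)-v(e^{-1})|^2$ is at most $2L+1$ times the sum of $|v(f)-v(f')|^2$ over the arrows $f\to f'$ of the chain in Lemma \ref{irred}(a).
Heights of adjacent edges differ by a factor of at most $D$, and the non-zero entries of $P$ are bounded below.
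So $\pi(e)\le C\pi(f)P(f,f')$ for these arrows.
As degrees are bounded, each arrow occurs in a bounded number of chains. Now sum over $e$.
\end{proof}

A set $S\subset\OE(X)$ will be called \emph{symmetric} if it is finite, non-empty and stable under $e\mapsto e^{-1}$.
Let $P_S$ be the corresponding principal submatrix of $P$, acting on functions supported in $S$.
The \emph{escape rate} of $S$ is
$$
\eps(S)=\frac{\CE(\1_S)}{\pi(S)}=\frac1{\pi(S)}\sum_{e\in S,\ e'\notin S}\pi(e)P(e,e').
$$

\begin{proposition}\label{eigen}
Let $S$ be symmetric.
\begin{enumerate}[\rm (a)]
\item Every eigenvalue $z$ of $P_S$ satisfies $|z|\le1$, and is real if $\Re z>1-2c$.
\item Let $k\in\{1,2\}$ and $0<s<2c$. If $S$ contains $k$ disjoint symmetric sets of escape rate $\le cs/4$, then $P_S$ has at least $k$ eigenvalues in $[1-s,1]$, counted with multiplicity.
\end{enumerate}
\end{proposition}

\begin{proof}
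(a) The matrix $P_S$ is substochastic, so $|z|\le1$.
Let $P_Sv=zv$ with $v\ne0$ and $z$ not real.
Both $\sp{Jv,v}$ and $\sp{JP_Sv,v}=z\sp{Jv,v}$ are real, so $\sp{Jv,v}=0$.
Lemma \ref{flip} gives $(1-\Re z)\norm v^2=\CE(v)\ge2c\norm v^2$.

(b) We work with real functions on $S$ and the self-adjoint operators $H(z)=J(z-P_S)$ for real $z$.
Let $f$ be a linear combination of the indicator functions of the $k$ sets, so $Jf=f$ and $\CE(f)\le\frac{cs}2\norm f^2$.
Let $Jv=-v$, so $\sp{f,v}=0$ and $\CE(v)\ge4c\norm v^2$. Then
\begin{align*}
\sp{H(1-s)(f+v),f+v}
&=\CE(f)-s\norm f^2-\CE(v)+s\norm v^2-2\sp{(1-P)f,v}\\
&\le\left(1+\frac1c\right)\CE(f)-s\norm f^2-(2c-s)\norm v^2\\
&\le-\frac s4\norm f^2-(2c-s)\norm v^2,
\end{align*}
where we used $2|\sp{(1-P)f,v}|\le\CE(f)/c+2c\norm v^2$.
So $H(1-s)$ has at least $|S|/2+k$ negative eigenvalues.
For $z>1$ the operator $H(z)$ is invertible, and $H(z)/z\to J$ as $z\to\infty$, so $H(z)$ has exactly $|S|/2$ negative eigenvalues.
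The ordered eigenvalues of $H(z)$ are continuous in $z$, hence $k$ of them vanish somewhere in $[1-s,1]$.
The dimensions of $\ker(z-P_S)$ for $z$ in this interval therefore add up to at least $k$.
\end{proof}

To suppress the other eigenvalues we use the polynomial
$$
g(z)=\frac{z(1+z)}2.
$$
If $|z|\le1$ and $\Re z\le1-2c$, then $|g(z)|^2\le1-c$. If $0\le z\le1$, then $g(z)\ge z^2$.
So for every $M\in\N$,
\begin{equation}\label{trace}
\tr g(P_S)^M\ge\sum_{z>1-2c}z^{2M}-|S|(1-c)^{M/2},
\end{equation}
the sum running over real eigenvalues of $P_S$ with multiplicity.

\section{Plateaus}

In this section all $N_m$ are assumed to be finite.
For $R\in\N$, call a vertex \emph{$R$-thick} if no closed geodesic of length $\le8R$ passes within distance $R$ of it.
The number $\omega(R)$ of the other vertices satisfies
\begin{equation}\label{thin}
\omega(R)\le D^{R+1}\sum_{m\le8R}N_m<\infty.
\end{equation}

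\begin{definition}
A \emph{plateau} $W$ is a connected component of the full subgraph of $X$ on the vertices of one height $h(W)$.
Let $|W|$ be its number of vertices.
An edge $e$ is \emph{ascending} if $h(t(e))>h(o(e))$, and then $e^{-1}$ is \emph{descending}.
Let $a(W)$ and $b(W)$ be the numbers of descending and of ascending edges with origin in $W$.
\end{definition}

There are at most $Vt$ vertices of height $\le t$. In particular, $|W|\le Vh(W)$.
Fix $t_0$ such that all vertices of height $>t_0$ are $1$-thick.
For an edge $e$ with an endpoint of height $>t_0$, one of $w(e),w(e^{-1})$ equals $1$ by \eqref{mirror}.
Since $w(e)/w(e^{-1})=h(o(e))/h(t(e))$, such an edge has $w(e)\ge2$ if it is descending, and $w(e)=1$ otherwise.

Let $\beta(t)$ be the number of edges leading from height $\le t$ to height $>t$. Then
\begin{equation}\label{beta}
0\le\beta(t)=\sum_{h(W)\le t}\big(b(W)-a(W)\big).
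\end{equation}

\begin{lemma}\label{large}
If $\Ga$ is not cuspidal, there are arbitrarily large plateaus $W$ with $a(W)\le b(W)$.
\end{lemma}

\begin{proof}
Call $W$ \emph{trivial} if $a(W)=b(W)=1$ and all its vertices have degree two in $X$.
Suppose that all plateaus above some height $t\ge t_0$ are trivial.
Then each of the $\beta(t)$ edges crossing this level begins a cusp.
By descending, one sees that each vertex of height $>t$ lies on one of these, so $\Ga$ is cuspidal.
Thus there are infinitely many non-trivial plateaus, and by \eqref{beta} infinitely many of them satisfy $a(W)\le b(W)$.

It suffices to show that only finitely many of the latter have $|W|\le R$.
Otherwise one of them has height $>t_0$ and consists of $R$-thick vertices.
Then $W$ is a tree, and $b(W)\le1$ by \eqref{mirror}.
A vertex of $W$ of degree one would have a single edge, of weight $\ge2$, giving $a(W)=1$ and $b(W)=0$. So all degrees are $\ge2$.
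Their sum is
$$
2(|W|-1)+a(W)+b(W)\le2|W|.
$$
So equality holds and $W$ is trivial, a contradiction.
\end{proof}

\begin{lemma}\label{exits}
Let $R>3L$ and let $W$ be a plateau with $h(W)>t_0$, $|W|>D^{R+1}$ and $a(W)\le b(W)$. Then
$$
b(W)\le C\left(|W|\la^{-R}+\omega(R)\right).
$$
\end{lemma}

\begin{proof}
For each ascending edge $e$ with $R$-thick origin in $W$, let $B(e)$ be the ball of radius $R$ around $o(e)$ in the graph $W$.
By thickness and \eqref{mirror}, each ball spans a tree and contains the origin of no other ascending edge, and the balls are pairwise disjoint.
At most $a(W)/3\le b(W)/3$ of them emit three or more descending edges.

Let $B(e)$ be one of the remaining balls.
As $W$ is large, $B(e)$ contains a reduced path with vertices $o(e)=x_0,x_1,\dots,x_R$.
Three of $x_1,\dots,x_{3L}$ have valency $\ge3$.
The edges of the path have weight one, so each of these three vertices emits a further edge.
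It is either descending or the first edge of a side branch of the tree $B(e)$.
These branches are disjoint, so we find a side branch which emits no descending edge.
All edges starting in it lie in $W$ and have weight one.
Hence the reduced paths of length $R-3L$ in $Y$ which begin with a fixed lift of its first edge project to paths in $B(e)$ with distinct endpoints.
By Lemma \ref{irred}(c) we get $|B(e)|\ge\la^R/C$.
It follows that $\frac23b(W)-D\omega(R)\le C|W|\la^{-R}$.
\end{proof}

\begin{lemma}\label{level}
For $t\ge t_0$ and $R\in\N$ we have $\beta(t)\le C\left(t\la^{-R}+\omega(R)\right)$.
\end{lemma}

\begin{proof}
Consider all geodesics $(f_1,\dots,f_R)$ for which $f_1$ leads from an $R$-thick vertex of height $>t$ to a vertex of height $\le t$.
By Lemma \ref{irred}(c), their total weight is at least $(\beta(t)-D\omega(R))\la^R/C$.

We have $w(f_1)\ge2$. By \eqref{mirror} and induction, such a geodesic is reduced and $w(f_j^{-1})=1$ for all $j$.
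Its weight therefore is
$$
\prod_{j=2}^Rw(f_j)=\frac{h(f_1)}{h(f_R)}\le\frac t{h(f_R)}.
$$
Two different geodesics $(f_j),(f_j')$ of this kind have different last edges.
For otherwise, with $j$ maximal such that $f_j\ne f_j'$, we could apply \eqref{mirror} to $(f_1,\dots,f_j,f_j'^{-1},\dots,f_1'^{-1})$, contradicting thickness.
So the total weight is at most $tV$.
\end{proof}

Let $S_t$ be the set of oriented edges with both endpoints of height $\le t$. Then $|S_t|\le Vt$.

\begin{proposition}\label{trap}
Suppose that all $N_m$ are finite and $\Ga$ is not cuspidal.
Then there are distinct plateaus $W_i$ with $n_i=|W_i|\to\infty$ and $\eps(\OE(W_i))\to0$.
If $Z$ converges at some $u\ne0$, then there is $0<\eta<1$ such that for large $i$ and $t$,
$$
\eps(\OE(W_i))\le n_i^{-\eta},\qquad\eps(S_t)\le t^{-\eta}.
$$
\end{proposition}

\begin{proof}
As $\pi$ is invariant, $\eps(S)\pi(S)$ is at most the measure of the set of edges outside $S$ which follow an edge of $S$.
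The measure of an edge is comparable with the inverse height of either endpoint.
For the plateaus of Lemma \ref{large} and for large $t$ this gives
$$
\eps(\OE(W_i))\le C\frac{b(W_i)}{n_i},\qquad\eps(S_t)\le C\frac{\beta(t)}t.
$$
The first claim follows from Lemma \ref{exits} by letting $i\to\infty$ and then $R\to\infty$.
If $Z$ converges at some $u\ne0$, then $\omega(R)\le C^R$ by \eqref{thin}.
Apply Lemmas \ref{exits} and \ref{level} with $R=\lfloor\kappa\log n_i\rfloor$ and $R=\lfloor\kappa\log t\rfloor$ for a small $\kappa>0$.
\end{proof}

\section{The converse of the Prime Geodesic Theorem}\label{secconv}

We finish the proof of Theorem \ref{main}.
Clearly (b) implies (c) and (d), and (e) implies (f).
So let $\Ga$ be non-cuspidal. We have to show that (c), (d), (f) and (g) fail.

Suppose that all $N_m$ are finite.
By Propositions \ref{trap} and \ref{eigen}(b), for large $i$ the matrix $P_{\OE(W_i)}$ is not nilpotent, so $W_i$ contains a closed geodesic.
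All weights in $W_i$ are one, so $W_i$ contains a circuit.
Thus $X$ has infinitely many disjoint circuits, and (g) fails.

Each of the other three conditions implies that $Z(u)$ converges for $|u|<1/\la$, which we assume from now on. Put
$$
\tau_M=\Tr g(P)^M=2^{-M}\sum_{j=0}^M\binom Mj\frac{N_{M+j}}{\la^{M+j}}\ \ge0.
$$

\begin{lemma}\label{lower}
There are constants $A,C>0$ with the following property.
For each $0<\delta<2c$ and all sufficiently large $i$,
$$
\tau_M\ge2+(1-\delta)^{2M}-CMn_i^{-\eta}\qquad\text{for all }M\ge A\log n_i.
$$
\end{lemma}

\begin{proof}
Write $n=n_i$, $S=\OE(W_i)$ and $t=n/(2V)$.
As $t<h(W_i)$, the symmetric sets $S$ and $S_t$ are disjoint, and together they have at most $(D+1)n$ elements.
Since $g$ has non-negative coefficients,
$$
\tau_M\ge\tr g(P_S)^M+\tr g(P_{S_t})^M.
$$
By Propositions \ref{trap} and \ref{eigen}(b), both $P_S$ and $P_{S_t}$ have an eigenvalue $\ge1-Cn^{-\eta}$.
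For large $i$ the set $S_t$ contains two of the sets $\OE(W_j)$ of escape rate $\le c\delta/4$.
So $P_{S_t}$ has a second eigenvalue $\ge1-\delta$. By \eqref{trace},
$$
\tau_M\ge2(1-Cn^{-\eta})^{2M}+(1-\delta)^{2M}-(D+1)n(1-c)^{M/2}.
$$
The claim follows if we define $A$ by $(1-c)^{A/2}=e^{-2}$.
\end{proof}

Taking $M=\lceil A\log n_i\rceil$, the error term is $O(e^{-\eta M/(2A)})$.
As $\delta$ can be arbitrarily small, we conclude:
\begin{equation}\label{nosaving}
\text{there is no $\kappa>0$ with }\tau_M\le2+O(e^{-\kappa M}).
\end{equation}
Condition (f) would give
$$
\tau_M\le2\sum_{\zeta^\Delta=1}g(\zeta)^M+O\left(g(1-\eps/\la)^M\right).
$$
Since $|g(z)|<1$ for $|z|\le1$, $z\ne1$, this contradicts \eqref{nosaving}. So (f) fails.

Next write $1-xg(z)=(1-y_1z)(1-y_2z)$, where $y_1,y_2$ are the solutions of $y^2=x(1+y)/2$.
Taking logarithms and replacing $z^m$ by $N_m\la^{-m}$, we obtain for small $x$,
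$$
F(x):=\exp\left(\sum_{M=1}^\infty\frac{\tau_M}Mx^M\right)=Z(y_1/\la)\,Z(y_2/\la).
$$
If $|x|\le1$ and $|y|\ge1$, then $|y|^2=|x||1+y|/2$ forces $y=1$, and hence $x=1$.
So the right hand side, being symmetric in $y_1,y_2$, is holomorphic and zero-free near each point $x\ne1$ of the closed unit disc.
In particular, the identity holds for $|x|<1$.
At $x=1$ we have $y_1=1$, $y_2=-\frac12$ and $dy_1/dx=\frac23$.

If (c) holds, then $Z$ is meromorphic at $1/\la$ with pole order $k\le2$.
So $(1-x)^kF(x)$ is holomorphic and zero-free on a disc of radius $>1$.
Its logarithm has the coefficients $(\tau_M-k)/M$, which therefore decay exponentially. This contradicts \eqref{nosaving}.

Finally, (d) would give $F(x)=O((1-x)^{-\sigma})$ as $x\nearrow1$.
But for $x=1-n_i^{-\eta/2}$ and $i\to\infty$, Lemma \ref{lower} yields
$$
\log F(x)\ge(2-o(1))\sum_{A\log n_i\le M\le n_i^{\eta/2}}\frac{x^M}M=(2-o(1))\log\frac1{1-x}.
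$$
So (d) fails as well, and Theorem \ref{main} is proven.\qed

\section{Gluing along cusps}\label{secglue}

From now on $Y$ is the $(q+1)$-regular tree.
We fix numbers $0<\delta_m\le1$ with $\delta_m^{1/m}\to1$.

\begin{definition}
A \emph{diagram} is a connected graph $X$ with heights $h(x)$ and $h(e)=h(e^{-1})$ in $\{1,q,q^2,\dots\}$ such that $\sum_e1/h(e)<\infty$, all $w(e)=h(o(e))/h(e)$ lie in $\{1,q\}$, and $\sum_{o(e)=x}w(e)=q+1$ for each vertex $x$.
\end{definition}

Attaching cyclic groups of order $h$ turns a diagram into a graph of groups.
By \cite[I.5]{Serre}, its fundamental group is a lattice on $Y$ with quotient $X$ and the given heights.

Recall the necklace identity
$$
\frac1{1-wu}=\prod_{k=1}^\infty(1-u^k)^{-\psi_k(w)},\qquad\psi_k(w)=\frac1k\sum_{j\mid k}\mu(j)w^{k/j}.
$$

\begin{lemma}\label{parity}
In a cuspidal diagram, $p_m$ is even whenever $q$ or $m$ is odd.
\end{lemma}

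\begin{proof}
A prime cycle $c$ contributes $\psi_k(w(c))$ to $p_{kl(c)}$.
By \eqref{sym} its reverse has the same weight, so only cycles $c=(e_j)_{j\bmod l}$ equal to their reverse matter.
For these there is $i$ with $e_{i-j}=e_j^{-1}$ for all $j$.
As no edge is its own reverse, $l$ is even and $i$ is odd. This settles odd $m$.
At the two solutions of $2j+1\equiv i\bmod l$ we have $e_{j+1}=e_j^{-1}$, so $(q-1)^2$ divides $w(c)$.
For odd $q$ we thus get $4\mid w(c)$.
If $2^a$ is the exact power of $2$ in $k$, every term of $\sum_{j\mid k}\mu(j)w(c)^{k/j}$ is then divisible by $2^{a+1}$, so $\psi_k(w(c))$ is even.
\end{proof}

For a finite graph $U$ with heights and a function $f$ on its vertices put
$$
\norm f_U^2=\sum_x\frac{|f(x)|^2}{h(x)},\qquad\CE_U^\pm(f)=\frac12\sum_{e\in\OE(U)}\frac{|f(o(e))\pm f(t(e))|^2}{h(e)}.
$$
We say that $U$ has \emph{gap} $\ga>0$ if $\CE_U^+(f)\ge\ga\norm f_U^2$ for all $f$, and $\CE_U^-(f)\ge\ga\norm f^2_U$ on a subspace of codimension one.
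This is not affected by scaling the heights.
If $U$ is connected and not bipartite, it has some gap.
A cusp \emph{issues} from $U$ if its base, but no other vertex of it, lies in $U$.

\begin{lemma}\label{gap}
\begin{enumerate}[\rm (a)]
\item Let a finite subgraph $U$ of a diagram have gap $\ga$, and let $U'$ arise by adding initial segments of cusps issuing from $U$.
Then $U'$ has a gap $\ga'$ depending only on $q$ and $\ga$.
\item Let $U_1,\dots,U_k$ be disjoint subgraphs of a diagram, with gap $\ga$ and with $n$ vertices in total.
Suppose that all other vertices lie on cusps issuing from their union. Then for all $m$,
$$
N_m\le\left(k+Cnm\theta^m\right)q^m,
$$
where $C$ and $\theta<1$ depend only on $q$ and $\ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_0,x_1,\dots$ be the vertices of a segment, so $h(e_j)=h(x_{j-1})\le h(x_j)/q$.
The numbers
$$
\alpha_j=\frac{|f(x_j)|}{\sqrt{h(x_j)}},\qquad\beta_j=\frac{|f(x_{j-1})\pm f(x_j)|}{\sqrt{h(e_j)}}
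$$
satisfy $\sqrt q\,\alpha_j\le\alpha_{j-1}+\beta_j$. By Minkowski's inequality,
$$
(\sqrt q-1)\Big(\sum_{j\ge1}\alpha_j^2\Big)^{1/2}\le\alpha_0+\Big(\sum_{j\ge1}\beta_j^2\Big)^{1/2}.
$$
At most $q+1$ cusps share a base, so $\norm f_{U'}^2\le C(q)\left(\norm f_U^2+\CE^\pm_{U'}(f)\right)$, and (a) follows.

(b) Cut off each cusp after $e_{m+1}$ and give the last vertex the height $(q+1)h(e_{m+1})$.
This gives the quotient of $Y$ by a cocompact lattice. It has $O(nm)$ vertices and, by \eqref{deep}, the same $N_m$.
Let $\chi$ be its Euler number and ${\cal A}f(x)=\sum_{o(e)=x}w(e)f(t(e))$.
Bass's formula \cite{Bass}, see also \cite{DK}, says that its zeta function is
$$
(1-u^2)^{\chi}\det(1-u{\cal A}+qu^2)^{-1}.
$$
So $N_m$ equals $-\chi\cdot(1+(-1)^m)$ plus the sum of the $m$-th powers of the roots of $z^2-az+q$, where $a$ runs through the eigenvalues of $\cal A$.

The self-adjoint operators $q+1\pm\cal A$ have the quadratic forms $\CE^\pm$ of the whole graph.
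These dominate the sums of the forms of the graphs $U_i'$ obtained by adding the truncated cusps to $U_i$, and the proof of (a) applies to $U_i'$.
Hence all eigenvalues satisfy $|a|\le q+1$, and all but at most $k$ satisfy $|a|\le q+1-\ga'$.
For the latter, both roots have modulus $\le\theta q$ with some $q^{-1/2}\le\theta<1$.
For the others, one root has modulus $\le q$ and the other $\le\sqrt q$.
\end{proof}

Let $X,X'$ be non-bipartite cuspidal diagrams with chosen cusps $(e_j)$ and $(e_j')$, and let $H$ be large.
Cut off the first cusp after $e_{2H}$ and the second after $e_H'$.
Scale the heights of $X'$ so that the two end vertices have the same height, and join these by a new edge of that height.
The result is a non-bipartite cuspidal diagram $X\#_HX'$.
The scaling factor is a constant times $q^H$, so the part added to $X$ has volume $O(q^{-H})$.

\begin{lemma}\label{glue}
For all large $H$ we have
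\begin{align*}
p_m(X\#_HX')&=p_m(X)+p_m(X')&&\text{for }m\le H,\\
mp_m(X\#_HX')&\le(2+\delta_m)q^m&&\text{for }m>H.
\end{align*}
\end{lemma}

\begin{proof}
A closed geodesic through a deleted edge has length $>H$ by \eqref{deep}.
So has one through the new edge, since it must then descend a whole segment.
This gives the first claim.

Write $X$ and $X'$ as finite connected graphs with cusps issuing from them, and add the two segments to these finite graphs.
By Lemma \ref{gap}(a) we obtain two graphs with $O(H)$ vertices and a gap independent of $H$.
For $m>H$, Lemma \ref{gap}(b) gives $mp_m\le N_m\le(2+Cm^2\theta^m)q^m$ with $C,\theta$ independent of $H$.
For large $m$ we have $Cm^2\theta^m\le\delta_m$.
\end{proof}

\section{Random graphs}

For even $n$, let $U$ be the random $(q+1)$-regular graph on $n$ vertices obtained from a uniform perfect matching of the $(q+1)n$ half-edges. All heights are one.
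Let $C_m$ be its number of circuits of length $m$, and put $\nu_m=q^m/(2m)$.
We use two known results for $n\to\infty$.
\begin{itemize}
\item For fixed $M$, the variables $C_1,\dots,C_M$ converge jointly to independent Poisson variables with means $\nu_1,\dots,\nu_M$, see \cite[Theorem 2.16]{Bol}.
\item For each $\eps>0$, with probability tending to one, all eigenvalues of the adjacency matrix except one copy of $q+1$ have modulus $\le2\sqrt q+\eps$.
This is Friedman's theorem \cite{Friedman}. For the present model it is \cite[Theorem 2]{Bor} combined with Bass's formula.
\end{itemize}
A reduced path is called \emph{tangled} if the subgraph it traverses has first Betti number $\ge2$.
Let $t_s$ be the number of tangled paths of length $s$.
The notion and the way of estimating $t_s$ come from \cite{BS,Friedman,Bor}.

\begin{lemma}\label{random}
Let $A>0$ and integers $c_1,\dots,c_M\ge0$ be given, and put $K=\lfloor A\log n\rfloor$.
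For all large even $n$ there is a $(q+1)$-regular graph $U$ on $n$ vertices such that
\begin{enumerate}[\rm (a)]
\item $U$ has gap $\ga_0=(q+1-2\sqrt q)/2$,
\item $\sum_{s\le2K}t_sq^{-s}\le n^{-1/2}$,
\item $C_m=c_m$ for $m\le M$, and $C_m\le(1+\delta_m/4)\nu_m$ for $M<m\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) holds with probability tending to one.

A reduced path of length $s\le2K$ is specified by a first half-edge and $s-1$ choices among $q$ continuations.
Fix these data and reveal the matching along the path.
The Betti number grows exactly when a newly revealed edge ends at a vertex visited before.
At each step this has conditional probability $O(s/n)$.
So it happens twice with probability $O(s^4/n^2)$, and
$$
\E\,t_s=O(q^ss^4/n).
$$
By Markov's inequality, (b) holds with probability tending to one.

Let $m\le K$. Counting sequences of vertices and half-edges gives
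$$
\E\,C_m=\frac1{2m}\prod_{j=0}^{m-1}\frac{(n-j)(q+1)q}{(q+1)n-2j-1}=\nu_m\left(1+O(m^2/n)\right).
$$
In the same way, the expected number of ordered pairs of vertex-disjoint $m$-circuits is $\nu_m^2(1+O(m^2/n))$.
Two distinct circuits with a common vertex can be traversed one after the other without backtracking, so there are at most $t_{2m}$ such pairs.
Hence $\E(C_m-\nu_m)^2\le2\nu_m+O(\nu_m^2m^6/n)$.
By Chebyshev's inequality, the probability of $C_m>(1+\delta_m/4)\nu_m$ is at most
$$
\frac{32}{\delta_m^2\nu_m}+O\left(\frac{m^6}{\delta_m^2n}\right).
$$
The first terms form a convergent series.
The sum of the second terms over $m\le K$ tends to zero, because
\begin{equation}\label{subexp}
\min_{m\le K}\delta_m=n^{-o(1)}.
\end{equation}

For independent Poisson variables with means $\nu_m$, the conditions in (c), imposed for all $m$, have a probability $\rho>0$.
Indeed, it is a product of positive factors which converges by Chebyshev's inequality.
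Choose $M'>M$ with $\sum_{m>M'}32/(\delta_m^2\nu_m)<\rho/2$.
Using the Poisson limit for $m\le M'$ and the above bound for $M'<m\le K$, we see that (c) has probability $\ge\rho/2-o(1)$.
\end{proof}

Circuits produce primes in pairs. In order to adjust parities and to create cusps, we \emph{open} a circuit of length $\ell\ge2$.
This means that we delete one of its edges and attach a cusp at each of the two endpoints.
The remaining arc and the two cusps form a line.
Each closed geodesic on this line enters the two cusps alternately, and the first-return series of the first edge of either cusp is
$$
f_\ell(u)=u^{2\ell-2}\left(\frac{(q-1)u^2}{1-qu^2}\right)^2.
$$
So the numbers $r_{\ell,m}$ of primes of length $m$ on the line are given by
$$
\prod_m(1-u^m)^{-r_{\ell,m}}=\frac1{1-f_\ell(u)}.
$$
In particular,
\begin{equation}\label{r}
r_{\ell,m}=0\ \text{ if $m$ is odd or $m<2\ell+2$},\qquad r_{\ell,2\ell+2}=(q-1)^2.
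\end{equation}
The bracket in $f_\ell$ equals $1/q$ at $u=1/q$, so it is less than one at some $u_0$ slightly larger than $1/q$.
Therefore $r_m=\sum_{\ell\ge2}r_{\ell,m}$ satisfies
$$
r_mu_0^m\le-\sum_{\ell\ge2}\log(1-f_\ell(u_0))<\infty.
$$
So we can fix $M_0\ge5$ such that $mr_m\le\delta_mq^m/2$ for all $m>M_0$.

\begin{proposition}\label{block}
Let $M\ge M_0$, let $\La\subset\{2,\dots,M\}$ be non-empty and let $c_1,\dots,c_M\ge0$ be integers.
There is a non-bipartite cuspidal diagram $B$ with $2|\La|$ cusps such that
\begin{align*}
p_m(B)&=2c_m+\sum_{\ell\in\La}r_{\ell,m}&&\text{for }m\le M,\\
mp_m(B)&\le(1+\delta_m)q^m&&\text{for }m>M.
\end{align*}
\end{proposition}

\begin{proof}
Take $U$ from Lemma \ref{random}, applied to the numbers $c_m+\1_\La(m)$.
The constant $A$ will depend only on $q$ and $M$, and $n$ will be large.
By (b) of that lemma, the circuits of length $\le M$ are vertex-disjoint.
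Let $B$ arise by opening one circuit of length $\ell$ for each $\ell\in\La$, and let $U'$ be $U$ without the deleted edges.
Since $U$ has a gap it is connected, and then so is $U'$.

We first show that $U'$ has a gap depending only on $q$ and $M$.
Let $R=\lceil16M/\ga_0\rceil\le n$.
Each vertex $x$ lies in a connected subgraph of $U'$ with $R$ vertices, at one of which $|f|^2\le\norm f^2/R$. So
$$
|f(x)|^2\le\frac2R\norm f^2+2R\,\CE_{U'}^\pm(f).
$$
Applying this to the at most $2M$ bases of the cusps, we get
$$
\CE^\pm_U(f)\le(1+8MR)\,\CE^\pm_{U'}(f)+\frac{\ga_0}2\norm f^2,
$$
which proves the assertion. In particular, $B$ is not bipartite.
By Lemma \ref{gap}(b) we have $mp_m(B)\le(1+Cnm\theta^m)q^m$, where $C,\theta$ depend only on $q$ and $M$.
Choose $A$ with $e^{1/A}\theta<1$.
For $m>K$ we have $n<e^{m/A}$, so for large $n$ the claim holds for all $m>K$.

Now let $m\le K$.
A prime which enters no cusp is a reduced prime cycle in $U'$.
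It is either a circuit with one of its two orientations, or it is tangled, and there are at most $n^{-1/2}q^m$ of the latter.

Any other prime consists of excursions into cusps alternating with \emph{passages}, which are reduced paths of positive length in $U'$ from a base to a base.
Call a passage \emph{regular} if it is the remaining arc of an opened circuit.
The primes having only regular passages are those on the lines, and their number is $\sum_{\ell\in\La}r_{\ell,m}$.

Extend an irregular passage, at both ends, by one turn around the circuit of $U$ which was opened there.
The directions can be chosen so that the result is reduced.
It is tangled, because either the two circuits differ or the passage leaves the circuit.
The length grows by at most $2M$, and each tangled path arises from at most $M^2$ passages.
So the numbers $i_s$ of irregular passages of length $s$ satisfy
$$
\sum_{s\le K}i_sq^{-s}\le M^2q^{2M}n^{-1/2}.
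$$
All row sums of $T$ are $q$, so a given passage of length $s$ lies on at most $q^{m-s+1}$ primes of length $m$.

Altogether, if $C_m'$ is the number of $m$-circuits in $U'$, then uniformly for $m\le K$,
$$
p_m(B)=2C_m'+\sum_{\ell\in\La}r_{\ell,m}+O(n^{-1/2}q^m).
$$
For $m\le M$ we have $C_m'=c_m$, and the error term, being an integer, vanishes for large $n$.
For $M<m\le K$ we obtain
$$
mp_m(B)\le\left(1+\frac{\delta_m}4+\frac{\delta_m}2+O(Kn^{-1/2})\right)q^m,
$$
and \eqref{subexp} finishes the proof.
\end{proof}

\section{Prescribed zeta functions}\label{secreal}

\begin{proof}[Proof of Theorem \ref{real}]
By hypothesis we can choose the sequence $(\delta_m)$ and a number $M_1\ge M_0$ such that $ma_m\ge(2+3\delta_m)q^m$ for all $m>M_1$.
Replace the odd ones among $a_1,\dots,a_{M_1}$ by even numbers.
We construct non-bipartite cuspidal diagrams $X_k$ and numbers $M_1<M_2<\dots$ with
\begin{equation}\label{ind}
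\begin{aligned}
p_m(X_k)&=a_m&&\text{for }m\le M_k,\\
mp_m(X_k)&\le(2+2\delta_m)q^m&&\text{for }m>M_k.
\end{aligned}
\end{equation}
Let $X_1=B_1$ be given by Proposition \ref{block} with $M=M_1$, $\La=\{M_1\}$ and $c_m=a_m/2$.

Suppose that $X_k$ is constructed.
By Lemma \ref{gap}(b) there is $M_{k+1}>M_k$ with $mp_m(X_k)\le(1+\delta_m)q^m$ for all $m>M_{k+1}$.
The deficit $d_m=a_m-p_m(X_k)$ vanishes for $m\le M_k$, and for $m>M_k$ it satisfies $d_m\ge\delta_mq^m/m\ge r_m$.
By Lemma \ref{parity}, it is even whenever $q$ or $m$ is odd.

Start with $\La=\{M_{k+1}\}$.
If $q$ is even, run through the even $m$ with $M_k<m\le M_{k+1}$ in increasing order, and add $m/2-1$ to $\La$ whenever $d_m-\sum_{\ell\in\La}r_{\ell,m}$ is odd.
By \eqref{r}, this changes the parity at $m$ and affects neither smaller nor odd lengths.
So for either parity of $q$ we end up with integers
$$
c_m=\frac12\Big(d_m-\sum_{\ell\in\La}r_{\ell,m}\Big)\ge0,\qquad m\le M_{k+1}.
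$$
Proposition \ref{block} with $M=M_{k+1}$ yields a diagram $B_{k+1}$ with $p_m(B_{k+1})=d_m$ for $m\le M_{k+1}$.
Put $X_{k+1}=X_k\#_HB_{k+1}$, using a cusp of $X_k$ which comes from $B_k$.
There is one, as $B_k$ has at least two cusps.
We take $H\ge M_{k+1}$ so large that Lemma \ref{glue} applies and the added volume is at most $2^{-k}$.
Then \eqref{ind} holds for $k+1$.

Let $X_k^\circ$ be $X_k$ without the part of a cusp which is deleted in the next step.
These graphs increase, and their union $X$ has finite volume, so it is a diagram.
If $m\le M_k$, all primes of $X_k$ of length $m$ lie in $X_k^\circ$ by \eqref{deep}.
Each prime of $X$ lies in some $X_k^\circ$.
Hence $p_m(X)=a_m$ for all $m$.
Every $B_k$ contains a circuit, so $X$ is not cuspidal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Take $a_1=a_2=0$ and $a_m=k\psi_m(q)$ for $m\ge3$, so $ma_m\sim kq^m$.
If $q$ is even and $m$ is odd, then $\psi_m(q)$ is even by its definition.
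If $q$ is odd, the graph with one vertex and $(q+1)/2$ loops has the zeta function
$$
(1-u^2)^{(1-q)/2}(1-u)^{-1}(1-qu)^{-1},
$$
so $\psi_m(q)$ is even for $m\ge3$ by Lemma \ref{parity}. Thus Theorem \ref{real} applies.

(ii) Let $a_m$ be the least even integer $\ge(2+1/m)q^m/m$.
Then $N_m=(2+1/m)q^m+O(q^{m/2})$, so the power series of $\log((1-qu)^2Z(u))$ converges absolutely for $|u|\le1/q$.

(iii) Let $a_m$ be the least even integer $\ge b_mq^m/m$, where $b_m=4$ if $m$ is a power of two and $b_m=3$ otherwise. Then
$$
u\frac{Z'}Z(u)-\frac{3qu}{1-qu}-\sum_{j=0}^\infty(qu)^{2^j}
$$
is holomorphic for $|u|<q^{-1/2}$, and the lacunary series has the natural boundary $|u|=1/q$.

(iv) Take $a_m=2\cdot m!$.
\end{proof}

\end{document}
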